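# Sharp rates in the batch-scaling construction of Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daw and Pender showed that an ephemerally self-exciting process with batches of order $n$ converges in distribution, at each fixed time, to a marked Hawkes process. They left the rate open. We determine the order of the total variation distance between the path laws on $[0,T]$, jointly in $n$ and $T$, for every duration law in the stable regime. If durations have a finite moment of order $3/2$, the distance is asymptotic to $2\Phi(\alpha\sqrt{IT}/(2n))-1$ for an explicit constant $I$. The approximation therefore holds exactly on horizons $T=o(n^2)$. For power-law durations the horizon has a phase transition at tail exponent $3/2$. The main tool is an exact identity for the filtered intensity.

## 1. Introduction

### 1.1 The model

Fix $\nu,\alpha>0$ and a law $G$ on $[0,\infty)$. For $S\sim G$ and $n\ge1$, put
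$$g(x)=\mathbb P(S\ge x),\qquad F=1-g,\qquad \varepsilon=\alpha/n .$$

The *$n$th general ephemerally self-exciting process* ($n$-GESEP) of [8] starts empty at time $0$. At its $i$th epoch $A_i$, a batch of $B_i$ individuals arrives with activity durations $S_{i1},S_{i2},\dots$. The $B_i$ are i.i.d. nonnegative integers whose law depends on $n$. The $S_{ij}$ are i.i.d. with law $G$, independent of the $B_i$. The counting process $N$ of the epochs has intensity
$$\eta_t=\nu+\varepsilon\sum_{A_i<t}\sum_{j\le B_i}\mathbf 1\{S_{ij}\ge t-A_i\}.$$
We use left-continuous intensities. At each fixed time they agree almost surely with those of [8].

Call $M_i=\varepsilon B_i$ the *mark* of the $i$th epoch, and let $\mu_n$ be its law. Replacing each indicator by its mean gives the path functional
$$\lambda_t=\nu+\sum_{A_i<t}M_i\,g(t-A_i).\tag{1}$$
We write Hawkes$(\mu)$ for the point process with intensity (1) and i.i.d. marks of law $\mu$.

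### 1.2 Previous results

The best previous result is the following.

**Theorem (Daw and Pender [8, Theorem 4.1]).** *Suppose $\mathbb EB_1=O(n)$ and $\mu_n\Rightarrow\mu$. For each fixed $t$, the variables $\eta_t$ and $N_t$ converge in distribution to the intensity and the count of Hawkes$(\mu)$ at time $t$.*

In simulations with deterministic batches, Daw and Pender observed that the count distributions agree closely already at $n=8$. They proposed convergence rates as a topic for future work. To my knowledge, no rate has been obtained since.

Related work treats different limits. Without self-excitation, batch scaling produces shot noise, with weak convergence shown in [9] and almost sure convergence in [7]. Stability and long-time limit theorems for Hawkes processes with random excitation functions appear in [1, 10].

The standard thinning coupling of [5] gives a benchmark. Since $\eta_t-\lambda_t$ has order $n^{-1/2}$, that coupling bounds the total variation distance on $[0,T]$ by $O(T/\sqrt n)$ in the stable case. We show that for light-tailed durations the true order is $\min\{1,\sqrt T/n\}$.

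### 1.3 New results

Let $Q_T$ and $P_T$ be the laws of the marked path $\{(A_i,M_i):A_i\le T\}$ for the $n$-GESEP and for Hawkes$(\mu_n)$, respectively. Put
$$\Delta(n,T)=\sup_E|Q_T(E)-P_T(E)|.$$
For deterministic batches $B_i=n$, this is the distance between $N$ and the limiting Hawkes process with kernel $\alpha g$. For random batches, Theorem 3 passes from $\mu_n$ to $\mu$.

Let $w_n$ be the quadratic Wasserstein distance between $\mu_n$ and $\mu$.

**Assumption (A).** The law $\mu$ has mean $m>0$ and finite second moment, $w_n\to0$, $\rho:=m\,\mathbb ES<1$, and $S$ is not almost surely constant.

The condition $\rho<1$ is the usual stability condition. If $S$ is constant, then $\eta=\lambda$ and $\Delta=0$. Define
$$v(T)=1+\int_0^T\Big(\int_r^Tg(x)\,dx\Big)^2dr,\qquad \delta(T)=\varepsilon\sqrt{T\,v(T)} .$$

**Theorem 1 (sharp order).** *Under (A) there are positive constants $c,C,T_0,n_0$ such that, for all $n\ge n_0$ and $T\ge T_0$,*
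$$c\min\{1,\delta(T)\}\le\Delta(n,T)\le C\min\{1,\delta(T)\}.$$

If $S'$ is an independent copy of $S$, then
$$v(\infty)-1=\mathbb E\int_0^\infty(S-r)_+(S'-r)_+\,dr\le(\mathbb ES^{3/2})^2.$$
This bound and direct integration give the following cases.

| Durations | Order of $\delta(T)$ | $\Delta(n,T)\to0$ if and only if |
|---|---|---|
| $\mathbb ES^{3/2}<\infty$ | $\sqrt T/n$ | $T=o(n^2)$ |
| $g(x)\asymp x^{-3/2}$ | $\sqrt{T\log T}/n$ | $T=o(n^2/\log n)$ |
| $g(x)\asymp x^{-p}$, $1<p<3/2$ | $T^{2-p}/n$ | $T=o(n^{1/(2-p)})$ |

When $v(\infty)<\infty$ we also find the exact asymptotics. Let $N^*$ be the stationary Hawkes$(\mu)$ process on $\mathbb R$, with points $(A_i^*,M_i^*)$ and intensity $\lambda^*$. For $u\le t$ set
$$K^*(u,t)=\sum_{A_i^*<u}M_i^*F(u-A_i^*)\,g(t-A_i^*),$$
and define
$$\mathcal U_t=\int_{(-\infty,t)}K^*(u,t)\Big(\frac{dN_u^*}{\lambda_u^*}-du\Big),\qquad I=\mathbb E\,\frac{\mathcal U_0^2}{\lambda_0^*}.$$
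Let $\Phi$ be the standard normal distribution function, and let KL denote relative entropy.

**Theorem 2 (exact asymptotics).** *Assume (A) and $v(\infty)<\infty$. Then $0<I<\infty$, and for every sequence $T=T_n\to\infty$,*
$$\frac{\Delta(n,T)}{2\Phi\big(\tfrac12\varepsilon\sqrt{IT}\big)-1}\longrightarrow1 .$$
*If also $T=O(n^2)$, then $\mathrm{KL}(Q_T\|P_T)\sim\frac12\varepsilon^2IT$ and, under $Q_T$,*
$$\frac{\log(dQ_T/dP_T)-\frac12\varepsilon^2IT}{\varepsilon\sqrt T}\Rightarrow\mathcal N(0,I).\tag{2}$$

The last theorem needs no stability assumption and also covers the intensity. Part (b) implies the theorem of Daw and Pender under their hypotheses.

**Theorem 3.** *Let $G$ be arbitrary, fix $T$, and let $(N',\lambda')$ be Hawkes$(\mu)$.*

*(a) Suppose $\mu$ has finite second moment and $w_n\to0$. There is a coupling, with an event $\Omega_0$ on which $N=N'$ throughout $[0,T]$, such that for large $n$*
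$$\mathbb P(\Omega_0^c)\le C_T(\varepsilon+w_n),\qquad \mathbb E\Big[\sup_{t\le T}|\eta_t-\lambda_t'|;\Omega_0\Big]\le C_T(\sqrt\varepsilon+w_n).$$
*For $f\in C_b^2$ and $t\le T$, we also have $|\mathbb Ef(\eta_t)-\mathbb Ef(\lambda'_t)|\le C_{T,f}(\varepsilon+w_n)$. Under (A), $\mathbb P(\Omega_0^c)\le C(\delta(T)+w_n\sqrt T)$ for $n\ge n_0$, with $C$ independent of $T$.*

*(b) Suppose only that $\mathbb EB_1=O(n)$ and $\mu_n\Rightarrow\mu$. There are couplings for which $\mathbb P(N=N'\text{ on }[0,T])\to1$ and $\sup_{t\le T}|\eta_t-\lambda_t'|\to0$ in probability.*

For batches $B=\lceil M/\varepsilon\rceil$ with $M\sim\mu$, we have $w_n\le\varepsilon$. This includes geometric batches.

**Method and credit.** An observer of the marked path sees the filtered intensity $\hat\eta$, not $\eta$. We show that at fixed times $\hat\eta-\lambda$ has order $1/n$, although $\eta-\lambda$ has order $n^{-1/2}$. The proof resamples one duration at a time, a device familiar from Stein's method.

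Likelihood ratios were used to improve on natural couplings for epidemics by Barbour and Utev [3] and Barbour [2]. Section 5 uses the Poisson embedding of Brémaud and Massoulié [5]. The transition at $p=3/2$ parallels Cheridito's threshold $3/4$ for mixed fractional Brownian motion [6], since tail exponent $p$ corresponds to Hurst index $(3-p)/2$. That analogy is not used in the proofs.

We use the standard likelihood formula and innovation theorem for marked point processes; see [4].

## 2. Moment estimates

Unless stated otherwise, expectations refer to the $n$-GESEP. Let $\mathcal F_t$ be generated by the marked path up to time $t$. Let $\mathcal G_t$ also reveal all durations of each batch **at its arrival time**. In this larger filtration $N$ still has intensity $\eta$, and its epochs carry i.i.d. labels $\omega_i=(B_i,(S_{ij})_j)$.

Consider any labelled point process with compensator $a_s\,ds\,\mathsf p(d\omega)$. For predictable $\phi$, write $\bar\phi(s)=\int\phi(s,\omega)\,\mathsf p(d\omega)$ and
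$$\mathcal M(\phi)=\sum_i\phi(A_i,\omega_i)-\int\bar\phi(s)a_s\,ds.$$
For square-integrable integrands, $\mathcal M(\phi)$ is centred and
$$\mathbb E\,\mathcal M(\phi)\mathcal M(\psi)=\mathbb E\int\overline{\phi\psi}(s)\,a_s\,ds.\tag{3}$$
Minkowski's inequality then gives
$$\Big\|\sum_i\phi(A_i,\omega_i)\Big\|_2\le\int\|\bar\phi(s)a_s\|_2\,ds+\Big(\mathbb E\int\overline{\phi^2}(s)\,a_s\,ds\Big)^{1/2}.\tag{4}$$

Write $m_k=\mathbb EM_1^k$. Since $B_1\le B_1^2$, we have $\varepsilon m_1\le m_2$. The variable $\varepsilon\sum_{j\le B_1}\mathbf 1\{S_{1j}\ge x\}$ has mean $m_1g(x)$ and second moment
$$m_2g(x)^2+\varepsilon m_1g(x)F(x)\le m_2g(x).\tag{5}$$

**Lemma 4.** *If $m_1<\infty$, the process does not explode and $\mathbb E\eta_t\le\nu e^{m_1t}$. Let $\Lambda=\sup_{t\le T}\|\eta_t\|_2$. If $m_2$ is bounded in $n$, then so is $\Lambda$ for each fixed $T$. Under (A), $\Lambda$ is bounded uniformly in $T$ and in large $n$.*

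*Proof.* First keep only the first $k$ epochs, so that the moments below are finite. Compensation, (4) and (5) give
$$\mathbb E\eta_t\le\nu+m_1\int_0^tg(t-s)\,\mathbb E\eta_s\,ds,$$
$$\|\eta_t\|_2\le\nu+m_1\int_0^tg(t-s)\|\eta_s\|_2\,ds+\Big(m_2\int_0^tg(t-s)\,\mathbb E\eta_s\,ds\Big)^{1/2}.$$
For fixed $T$, apply Gronwall's lemma to each inequality in turn. Under (A), take suprema over $t$ and use $m_1\int_0^\infty g\to\rho<1$. Finally let $k\to\infty$. ∎

The bound on the mean also holds for Hawkes processes, by the same proof.

Put $\xi_t=\eta_t-\lambda_t$. Then $\xi_t=\mathcal M(\phi_t)$, where
$$\phi_t(s,\omega)=\mathbf 1\{s<t\}\,\varepsilon\sum_{j\le B}\big(\mathbf 1\{S_j\ge t-s\}-g(t-s)\big),\qquad\bar\phi_t=0.$$
By (3), for $u\le t$,
$$\mathbb E\,\xi_u\xi_t=\varepsilon\kappa(u,t),\qquad\kappa(u,t):=m_1\int_0^uF(u-s)\,g(t-s)\,\mathbb E\eta_s\,ds.\tag{6}$$
We extend $\kappa$ symmetrically. Also by (3), for bounded deterministic $f$,
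$$\mathbb E\Big[\xi_t\int_{(0,t)}f(u)\,(dN_u-\eta_u\,du)\Big]=0.\tag{7}$$

By Fubini's theorem, $v(t)=1+\int_0^t\int_0^t(x\wedge y)g(x)g(y)\,dx\,dy$. Thus $v$ is continuous and nondecreasing. Since $g$ is nonincreasing, rescaling and the bound $2\int_0^yxg(x)\,dx\ge y^2g(y)$ give
$$v(2t)\le8v(t),\qquad\int_0^txg(x)^2dx\le1+\int_0^tx^2g(x)^2dx\le v(t).\tag{8}$$

For $u\le t\le T$, define
$$H(u,t)=\varepsilon\sum_{A_i<u}F(u-A_i)\sum_{j\le B_i}\mathbf 1\{S_{ij}\ge t-A_i\}.$$
For fixed $t$, this is nondecreasing, left-continuous and $\mathcal G$-adapted in $u$. In particular, it is $\mathcal G$-predictable.

Until the end of Section 3, $C$ depends only on $\nu$ and on upper bounds for $m_2$, $\Lambda$ and $\delta(T)$. By (4) and the left side of (5),
$$\mathbb EH(t-r,t)^2\le C\Big[\Big(\int_r^tg\Big)^2+\int_r^tg^2+\varepsilon\int_r^tg\Big].\tag{9}$$
Integrate over $r\in[0,t]$. The first two terms contribute at most $v(t)$ each, by the definition of $v$ and by (8). The third contributes at most $\delta(t)$, by Cauchy–Schwarz. As $v\ge1$,
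$$\int_0^t\mathbb EH(u,t)^2\,du\le Cv(t).\tag{10}$$

## 3. The filtered intensity and the upper bound

Fix the marked path before time $t$. Let $\pi$ denote integration over the durations of its individuals with respect to the product of copies of $G$. Put
$$L_t=\prod_{A_k<t}\eta_{A_k}\cdot\exp\Big(-\int_0^t\eta_u\,du\Big).$$
By the likelihood formula, the conditional law of the durations given $\mathcal F_{t-}$ has density $L_t/\pi(L_t)$ with respect to $\pi$. Define
$$\hat\eta_t=\frac{\pi(\eta_tL_t)}{\pi(L_t)},\qquad D_t=\hat\eta_t-\lambda_t=\mathbb E[\xi_t\mid\mathcal F_{t-}].$$
These are left-continuous adapted functionals of the marked path, and $\hat\eta\ge\nu$. By the innovation theorem, the marked path has $\mathcal F$-compensator $\hat\eta_t\,dt\,\mu_n(dx)$.

Let $Z_u=\int_0^u(dN_s/\eta_s-ds)$. This is a $\mathcal G$-martingale with $d\langle Z\rangle_u=du/\eta_u\le du/\nu$.

**Proposition 5.** *Fix $t\le T$. There is a $\mathcal G$-adapted process $(W_u)_{u\le t}$, depending on $t$, such that*
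$$D_t=\mathbb E[W_t\mid\mathcal F_{t-}],\qquad W_u=\varepsilon\int_0^u\big(H(s,t)-W_{s-}\big)\,dZ_s.\tag{11}$$
*Moreover,*
$$\mathbb EW_u^2\le C\varepsilon^2\int_0^u\mathbb EH(s,t)^2ds,\qquad\mathbb ED_t^2\le C\varepsilon^2v(t).\tag{12}$$

*Proof.* Let $h$ be the random measure on $[0,t)$ with $h([0,u))=H(u,t)$. Define
$$\mathcal E(r,u)=e^{\varepsilon(u-r)}\prod_{r<A_k\le u}\Big(1-\frac\varepsilon{\eta_{A_k}}\Big),\qquad W_u=\int_{[0,u)}\big(1-\mathcal E(r,u)\big)\,h(dr).$$
For $h$-almost every $r$, some individual is active throughout $(r,t]$. Hence $\eta\ge\nu+\varepsilon$ on that interval, and $0\le\mathcal E(r,u)\le e^{\varepsilon t}$. It follows that
$$|W_u|\le e^{\varepsilon t}H(t,t)\le e^{\varepsilon t}\eta_t\in L^2.$$

*The conditional expectation.* Fix the marked path before $t$ and an individual $(i,j)$. Put $x=t-A_i$ and $Y=\mathbf 1\{S_{ij}\ge x\}$. Holding the other durations fixed, write $L(s)$ for the value of $L_t$ when $S_{ij}=s$. This function is constant on $[x,\infty)$. Therefore
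$$\int\big(\mathbf 1\{s\ge x\}-g(x)\big)L(s)\,G(ds)=g(x)\int_{[0,x)}\big(L(x)-L(s)\big)\,G(ds).$$

On $\{Y=1\}$, shortening the duration to $s<x$ lowers $\eta$ by $\varepsilon$ on $(A_i+s,t]$ and changes it nowhere else in $[0,t]$. Thus $L(s)/L(x)=\mathcal E(A_i+s,t-)$ on this event, whose $G$-probability is $g(x)$. Integrating over the other durations gives
$$\pi\big((Y-g(x))L_t\big)=\pi\Big(L_t\,Y\int_{[0,x)}\big(1-\mathcal E(A_i+s,t-)\big)\,G(ds)\Big).$$
Multiply by $\varepsilon$ and sum over individuals. The result is $\pi(\xi_tL_t)=\pi(W_{t-}L_t)$. Almost surely $t$ is not an epoch, so $W_{t-}=W_t$. This proves the first identity in (11).

*The stochastic equation.* Directly from the definition,
$$1-\mathcal E(r,u)=\varepsilon\int_{(r,u]}\mathcal E(r,s-)\,dZ_s.$$
All integrals are pathwise Stieltjes integrals, so Fubini's theorem gives
$$W_u=\varepsilon\int_0^u\Big(\int_{[0,s)}\mathcal E(r,s-)\,h(dr)\Big)dZ_s=\varepsilon\int_0^u\big(H(s,t)-W_{s-}\big)\,dZ_s .$$

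*The bounds.* The integrand is predictable and square integrable. Hence
$$\mathbb EW_u^2\le\frac{2\varepsilon^2}\nu\int_0^u\big(\mathbb EH(s,t)^2+\mathbb EW_s^2\big)\,ds.$$
Since $\varepsilon^2T\le\delta(T)^2$, Gronwall's lemma gives the first bound in (12). Jensen's inequality and (10) give the second. ∎

**Proof of the upper bound in Theorem 1.** We may assume $\delta(T)\le1$. The laws $Q_T$ and $P_T$ have the same mark distribution, and their intensities are $\hat\eta$ and $\lambda$. Put $x_t=\hat\eta_t/\lambda_t$ and $\psi(x)=x\log x-x+1$. The likelihood formula reads
$$\ell_T:=\log\frac{dQ_T}{dP_T}=\int_0^T\log x_t\,(dN_t-\hat\eta_t\,dt)+\int_0^T\lambda_t\psi(x_t)\,dt.\tag{13}$$
For $x>0$, both $x\log^2x$ and $\psi(x)$ lie between $0$ and $(x-1)^2$. By (12), the first term in (13) is therefore a square-integrable martingale, and
$$\mathrm{KL}(Q_T\|P_T)\le\frac1\nu\int_0^T\mathbb ED_t^2\,dt\le C\delta(T)^2.\tag{14}$$
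Pinsker's inequality $\Delta\le\sqrt{\mathrm{KL}/2}$ completes the proof. ∎

## 4. The lower bound

Assume (A), let $n$ be large, and write $\delta=\delta(T)$. Constants in this section do not depend on $n$, $t$ or $T$. Since $S$ is not constant, there are $0<s_0<s_1$ with $F(s_0)>0$ and $g(s_1)>0$.

We first show that the $L^2$ bound on $D_t$ is attained even in $L^1$.

**Lemma 6.** *There are $c>0$ and $\delta_0\in(0,1]$ such that, if $\delta\le\delta_0$ and $s_1\le t\le T$, then $\mathbb E|D_t|\ge c\,\varepsilon\sqrt{v(t)}$.*

*Proof.* Put $k_t^2=\int_0^t\kappa(u,t)^2du$. By (6), $\kappa(t-r,t)\le C\int_r^tg$. So $\kappa$ is bounded, and $k_t^2\le Cv(t)$ for all $t$.

For $0\le r\le t-s_0$, (6) also gives $\kappa(t-r,t)\ge m_1\nu F(s_0)\int_{s_0+r}^tg$. Hence
$$k_t^2\ge c\int_{s_0}^t\Big(\int_r^tg\Big)^2dr .$$
For $t\ge s_1$, the last integral is at least $g(s_1)^2(s_1-s_0)^3/3>0$. It differs from $v(t)$ by at most $1+s_0(\mathbb ES)^2$. Therefore
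$$c\,v(t)\le k_t^2\le Cv(t)\qquad(t\ge s_1).\tag{15}$$

Consider the $\mathcal F_{t-}$-measurable variable
$$U=\int_{(0,t)}\kappa(u,t)\,(dN_u-\lambda_u\,du)=U_1+U_2,$$
where
$$U_1=\int_{(0,t)}\kappa(u,t)\,(dN_u-\eta_u\,du),\qquad U_2=\int_0^t\kappa(u,t)\,\xi_u\,du.$$
By (6) and (7),
$$\mathbb E[D_tU]=\mathbb E[\xi_tU]=\varepsilon k_t^2.$$

The Burkholder–Davis–Gundy inequality and (4) give
$$\|U_1\|_4^2\le C\Big\|\sum_{A_i<t}\kappa(A_i,t)^2\Big\|_2\le C(k_t^2+k_t)\le Ck_t^2.$$
Here we used that $\kappa$ is bounded and that $k_t$ is bounded below. By (6) and Cauchy–Schwarz on $[0,t]^2$,
$$\mathbb EU_2^2=\varepsilon\iint\kappa(u,t)\kappa(u',t)\kappa(u,u')\,du\,du'\le\varepsilon k_t^2\Big(2\int_0^tk_s^2\,ds\Big)^{1/2}\le C\delta k_t^2 .$$
Also $\|D_t\|_2\le C\varepsilon k_t$, by (12) and (15). Hölder's inequality now yields
$$\begin{aligned}\varepsilon k_t^2&\le\|D_t\|_1^{1/2}\|D_t\|_2^{1/2}\|U_1\|_4+\|D_t\|_2\|U_2\|_2\\&\le C\|D_t\|_1^{1/2}(\varepsilon k_t)^{1/2}k_t+C\sqrt\delta\,\varepsilon k_t^2 .\end{aligned}$$
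Choose $\delta_0$ so that $C\sqrt{\delta_0}\le1/2$. Then $\|D_t\|_1\ge c\,\varepsilon k_t$, and (15) finishes the proof. ∎

**Proof of the lower bound in Theorem 1.** Let $T\ge T_0:=\max\{1,2s_1\}$, and suppose first that $\delta\le\delta_0$. Lemma 6, (8) and (12) give
$$T^{-1/2}\,\mathbb E\int_0^T|D_t|\,dt\ge c_1\delta,\qquad\mathbb E\int_0^TD_t^2\,dt\le C\delta^2 ,$$
with $c_1>0$. For $R>0$, define the following functionals of the marked path:
$$X_t=T^{-1/2}\int_0^t\operatorname{sgn}(D_s)\,(dN_s-\lambda_s\,ds),\qquad\tau=T\wedge\inf\{t:|X_t|\ge R\}.$$
Then $|X_\tau|\le R+1$. Under $P_T$ the process $X$ is a martingale, so $X_\tau$ has mean zero.

Under $Q_T$, the process $X_t$ is the sum of $T^{-1/2}\int_0^t|D_s|\,ds$ and a martingale whose variance at time $T$ is at most $\Lambda$. Doob's inequality gives $\mathbb E\sup_{t\le T}X_t^2\le C$, so $Q_T(\tau<T)\le C/R^2$. By optional stopping and Cauchy–Schwarz,
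$$\begin{aligned}\mathbb EX_\tau=T^{-1/2}\,\mathbb E\int_0^\tau|D_t|\,dt&\ge c_1\delta-Q_T(\tau<T)^{1/2}\Big(\mathbb E\int_0^TD_t^2\,dt\Big)^{1/2}\\&\ge(c_1-C/R)\,\delta .\end{aligned}$$
Fix $R$ with $C/R\le c_1/2$. Comparing the two means of $X_\tau$ gives
$$2(R+1)\,\Delta(n,T)\ge c_1\delta/2.$$

Now suppose $\delta(T)>\delta_0$. Choose $n_0$ so that $\delta(T_0)\le\delta_0$ for $n\ge n_0$. By continuity, $\delta(T')=\delta_0$ for some $T'\in[T_0,T]$. Then $\Delta(n,T)\ge\Delta(n,T')\ge c\delta_0$. ∎

## 5. Proof of Theorem 2

Assume (A), $v(\infty)<\infty$ and $T=T_n\to\infty$. Put $\sigma_n=\varepsilon\sqrt T$. In Steps 1–4 we assume that $\sigma_n$ is bounded. Then $\delta(T)$ is bounded, so Proposition 5 holds with uniform constants.

The plan is to show that $D_t/\varepsilon$ is close to $\mathcal U_t$ in $L^2$, and then to apply a martingale central limit theorem to (13).

### Step 1. The stationary process

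Enlarge each label $\omega$ to include $M^*\sim\mu$, chosen so that $\|M-M^*\|_2=w_n$. The pair $(M,M^*)$ is independent of the durations. Let $\Pi$ be a Poisson measure of points $(s,z,\omega)$, with $s\in\mathbb R$, $z>0$ and intensity $ds\,dz\,\mathsf p(d\omega)$. Starting from $\lambda^{(0)}=0$, define
$$\lambda_t^{(k+1)}=\nu+\int_{s<t}M^*g(t-s)\,\mathbf 1\{z<\lambda_s^{(k)}\}\,d\Pi .$$
These predictable processes increase with $k$. They are bounded in $L^2$ by the argument of Lemma 4, because $\rho<1$.

Their limit is $\lambda^*$, and $N^*$ consists of the points with $z<\lambda_s^*$. The construction commutes with time shifts of $\Pi$, so $N^*$ is stationary and ergodic. Its law does not depend on $n$.

Write $\Gamma(r)=\int_r^\infty g$ and $\gamma(r)=\Gamma(r)^2+\int_r^\infty g^2$. By (8), $\gamma$ is integrable on $(0,\infty)$. By (4),
$$\mathbb EK^*(t-r,t)^2\le C\gamma(r).\tag{16}$$
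Thus $\mathcal U_t$ is well defined in $L^2$, with
$$\mathbb E\,\mathcal U_0^2=\int_0^\infty\mathbb E\big[K^*(-r,0)^2/\lambda^*_{-r}\big]\,dr<\infty.$$
Moreover,
$$\mathbb EK^*(-r,0)=m\,\mathbb E\lambda_0^*\int_0^\infty F(x)g(x+r)\,dx,$$
which is positive for $r<s_1-s_0$. Since $\nu\le\lambda_0^*<\infty$, we obtain $0<I<\infty$.

### Step 2. Coupling

Construct the $n$-GESEP from the points of $\Pi$ with $z<\eta_s$, setting $\eta_s=0$ for $s\le0$. The symmetric difference $N\triangle N^*$ has intensity $|\eta_s-\lambda_s^*|$. Define
$$K(u,t)=\sum_{A_i<u}M_iF(u-A_i)\,g(t-A_i),$$
$$e_u=\sum_{s\in N,\ s<u}|M-M^*|\,g(u-s)+\sum_{s\in N\triangle N^*,\ s<u}M^*g(u-s),$$
where each summand uses the label of the point at $s$. Since $F(u-s)g(t-s)\le g(u-s)$, we have for $0<u\le t$
$$0\le K(u,t)\le\lambda_u,\qquad|\lambda_u-\lambda_u^*|\le e_u,\qquad|K(u,t)-K^*(u,t)|\le e_u .\tag{17}$$

For $p=1,2$, let $d_p(u)=\|\eta_u-\lambda_u^*\|_p$. These quantities are uniformly bounded. By (6), $\|\xi_u\|_2\le C\sqrt\varepsilon$, so $d_p(u)\le C\sqrt\varepsilon+\|e_u\|_p$ for $u>0$. Compensation and (4) give
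$$\|e_u\|_1\le Cw_n+m\int_0^\infty g(x)\,d_1(u-x)\,dx,$$
$$\|e_u\|_2\le Cw_n+m\int_0^\infty g(x)\,d_2(u-x)\,dx+C\Big(\int_0^\infty g(x)\,d_1(u-x)\,dx\Big)^{1/2}.$$

Let $\bar d_p$ be the upper limit of $d_p(u)$ as $n,u\to\infty$ jointly. The reverse Fatou lemma gives $\bar d_1\le\rho\bar d_1$, so $\bar d_1=0$. It then gives $\bar d_2\le\rho\bar d_2$, so $\bar d_2=0$. Consequently
$$d_2(u)+\|e_u\|_2\to0\qquad(n,u\to\infty).\tag{18}$$

### Step 3. First-order expansion of the filter

We claim that
$$\|D_t/\varepsilon-\mathcal U_t\|_2\to0\qquad\text{as }n,t\to\infty\text{ with }t\le T_n.\tag{19}$$
Fix $R>0$. For $t>R$, a counting process $\tilde N$ and processes $a,b$, write
$$J(\tilde N,a,b)=\int_{(t-R,t)}b_u\Big(\frac{d\tilde N_u}{a_u}-du\Big).$$
We compare three such integrals:
$$J^H=J(N,\eta,H(\cdot,t)),\qquad J^K=J(N,\lambda,K(\cdot,t)),\qquad J^*=J(N^*,\lambda^*,K^*(\cdot,t)).$$

*Truncation.* By (9), Cauchy–Schwarz and the boundedness of $\varepsilon\sqrt T$, for $0\le r\le t$ we have
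$$\int_0^{t-r}\mathbb EH(u,t)^2du\le C\theta(r),\qquad\theta(r):=\int_r^\infty\gamma+\Big(\int_r^\infty\gamma\Big)^{1/2}.$$
The function $\theta$ is bounded and tends to $0$ at infinity. By (12),
$$\mathbb E\Big(\int_0^tW_{u-}\,dZ_u\Big)^2\le C\varepsilon^2\int_0^t\theta(t-u)\,du\le\frac CT\int_0^T\theta\longrightarrow0 .$$
Hence (11) and (16) give, uniformly in $R<t\le T$,
$$\|W_t/\varepsilon-J^H\|_2\le C\sqrt{\theta(R)}+o(1),\qquad\|\mathcal U_t-J^*\|_2\le C\sqrt{\theta(R)}.\tag{20}$$

*Comparison.* Suppose $\tilde N$ has intensity $a\ge\nu$ and $b$ is predictable. Put $y_u=|\lambda_u-a_u|+|K(u,t)-b_u|$. Since $0\le K/\lambda\le1$, we have $|K/\lambda-b/a|\le y/a$. Therefore
$$|J^K-J(\tilde N,a,b)|\le\int_{(t-R,t)}y_u\Big(\frac{d\tilde N_u}{a_u}+du\Big)+(N\triangle\tilde N)\big((t-R,t)\big).\tag{21}$$
By (4), the integral has $L^2$ norm at most $C_R\sup_{t-R<u<t}\|y_u\|_2$.

Apply (21) first to $J^H$. The last term vanishes. By (3),
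$$\mathbb E\big(H(u,t)-K(u,t)\big)^2\le\varepsilon m_1\Lambda\,\mathbb ES.$$
Together with $\|\xi_u\|_2\le C\sqrt\varepsilon$, this gives $\|J^K-J^H\|_2\le C_R\sqrt\varepsilon$.

Next apply (21) to $J^*$. By (17), $y_u\le2e_u$. By (4), the last term has $L^2$ norm at most $\int_{t-R}^td_2+(\int_{t-R}^td_1)^{1/2}$. So (18) gives $\|J^K-J^*\|_2\to0$ as $n,t\to\infty$.

Finally, $J^K$ is $\mathcal F_{t-}$-measurable. Thus (11) implies
$$\|D_t/\varepsilon-J^K\|_2\le\|W_t/\varepsilon-J^K\|_2.$$
Combining these estimates with (20), the upper limit in (19) is at most $C\sqrt{\theta(R)}$. Letting $R\to\infty$ proves (19).

### Step 4. The log-likelihood

Choose $t$ uniformly from $[0,T]$, independently of everything else. The quantities in (18) and (19) are uniformly bounded. Hence, at this random time,
$$D_t/\varepsilon-\mathcal U_t\to0\quad\text{and}\quad\lambda_t-\lambda_t^*\to0\qquad\text{in }L^2.$$
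The law of $(\mathcal U_t,\lambda_t^*)$ is fixed. It follows that $D_t^2/\varepsilon^2$ is uniformly integrable, and that $x_t=1+D_t/\lambda_t\to1$ in probability.

Let $q(x)$ be either $x\log^2x$ or $2\psi(x)$. In both cases $q(x)/(x-1)^2$ is bounded and tends to $1$ as $x\to1$. Since $\lambda,\lambda^*\ge\nu$,
$$\varepsilon^{-2}\lambda_tq(x_t)-\mathcal U_t^2/\lambda_t^*\to0\qquad\text{in }L^1.$$
The ergodic theorem for $\mathcal U^2/\lambda^*$ now gives, for every $s\in[0,1]$,
$$\sigma_n^{-2}\int_0^{sT}\lambda_tq(x_t)\,dt\to sI\qquad\text{in }L^1.\tag{22}$$
Taking $q=2\psi$ shows that the second term in (13), divided by $\sigma_n^2$, tends to $I/2$ in $L^1$. This proves the entropy asymptotics.

Now consider the martingale
$$s\mapsto\sigma_n^{-1}\int_0^{sT}\log x_t\,(dN_t-\hat\eta_t\,dt).$$
Taking $q=x\log^2x$ in (22) shows that its predictable variation tends to $sI$. Since $|\log x_t|\le|D_t|/\nu$, for each $\zeta>0$ we have
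$$\begin{aligned}&\sigma_n^{-2}\,\mathbb E\int_0^T\hat\eta_t\log^2x_t\,\mathbf 1\{|\log x_t|>\zeta\sigma_n\}\,dt\\&\qquad\le\frac1{\nu T}\int_0^T\mathbb E\Big[\frac{D_t^2}{\varepsilon^2};\ \frac{|D_t|}\varepsilon>\zeta\nu\sqrt T\Big]dt\longrightarrow0,\end{aligned}$$
by uniform integrability. This is the Lindeberg condition. Rebolledo's martingale central limit theorem [12] states that these two conditions imply convergence to a Brownian motion with variance parameter $I$. This proves (2).

### Step 5. Total variation

We have $\Delta(n,T)=\mathbb E(1-e^{-\ell_T})_+$. By passing to subsequences, we may assume that $\sigma_n\to\sigma\in[0,\infty]$.

*Case $0<\sigma<\infty$.* By (2), $\ell_T\Rightarrow X\sim\mathcal N(\sigma^2I/2,\sigma^2I)$. Hence
$$\Delta(n,T)\to\mathbb E(1-e^{-X})_+=2\Phi(\sigma\sqrt I/2)-1.$$

*Case $\sigma=0$.* Here $\ell_T/\sigma_n\Rightarrow\mathcal N(0,I)$. This sequence is uniformly integrable, because its martingale part is bounded in $L^2$ and its remainder tends to $0$ in $L^1$. Since $0\le(1-e^{-x})_+\le x_+$, we get $\Delta(n,T)/\sigma_n\to\sqrt{I/(2\pi)}$. This is also the limit of $(2\Phi(\sigma_n\sqrt I/2)-1)/\sigma_n$.

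*Case $\sigma=\infty$.* For each fixed $b>0$, eventually $\Delta(n,T)\ge\Delta(n,b^2/\varepsilon^2)$. Apply the first case and let $b\to\infty$. This gives $\Delta(n,T)\to1$. ∎

## 6. Proof of Theorem 3

**(a)** We may assume $\delta(T)\le1$. For fixed $T$ this holds for large $n$, and the last assertion of (a) is trivial otherwise.

Give each epoch a second mark $M_i'\sim\mu$ with $\|M_i-M_i'\|_2=w_n$. The pairs are i.i.d. and independent of the durations, so observing the second marks does not change $\hat\eta$. Put
$$\tilde\lambda_t=\nu+\sum_{A_i<t}M_i'\,g(t-A_i).$$
Let $\tilde Q_T$ be the law of the doubly marked $n$-GESEP path. Let $\tilde P_T$ be the law of the doubly marked process with intensity $\tilde\lambda$. Under $\tilde P_T$, the pair $(N,\tilde\lambda)$ is Hawkes$(\mu)$.

By (4), $\|\lambda_t-\tilde\lambda_t\|_2\le Cw_n$. The argument for (14) gives
$$\mathrm{KL}(\tilde Q_T\|\tilde P_T)\le\frac1\nu\int_0^T\mathbb E(D_t+\lambda_t-\tilde\lambda_t)^2dt\le C\big(\delta(T)^2+Tw_n^2\big).$$
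By Lemma 4, $C$ is independent of $n$, and under (A) it is also independent of $T$. Take a maximal coupling of the two laws, and let $\Omega_0$ be the event that the doubly marked paths agree. Pinsker's inequality gives both bounds on $\mathbb P(\Omega_0^c)$.

Sample the durations from their conditional law given the $n$-GESEP path. On $\Omega_0$ we have $\lambda'=\tilde\lambda$. Also,
$$\sup_{t\le T}|\eta_t-\tilde\lambda_t|\le\sum_{A_i\le T}\Big(|M_i-M_i'|+\varepsilon\sup_x\Big|\sum_{j\le B_i}\big(\mathbf 1\{S_{ij}\ge x\}-g(x)\big)\Big|\Big).$$
By the Dvoretzky–Kiefer–Wolfowitz inequality [11], given $B_i$, the inner supremum exceeds $y\sqrt{B_i}$ with probability at most $2e^{-2y^2}$. Its conditional mean is therefore at most $2\sqrt{B_i}$. By compensation, the right side has mean at most $\mathbb EN_T\,(w_n+2\sqrt{\varepsilon m_1})$. This proves the bound on the intensities.

For $f\in C_b^2$, Taylor's formula, (6) and (12) give
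$$|\mathbb Ef(\eta_t)-\mathbb Ef(\lambda_t)|\le|\mathbb E[f'(\lambda_t)D_t]|+\tfrac12\|f''\|_\infty\mathbb E\xi_t^2\le C_{T,f}\,\varepsilon .$$
Replacing $\lambda_t$ by $\tilde\lambda_t$ costs at most $C_{T,f}w_n$. Replacing $\tilde\lambda_t$ by $\lambda_t'$ costs at most $2\|f\|_\infty\mathbb P(\Omega_0^c)$. This proves (a).

**(b)** The means $m_1$ are bounded, so $\mu$ has finite mean by Fatou's lemma. Choose $R>0$ with $\mu(\{R\})=0$. In both models, replace every mark larger than $R$ by $0$; in the $n$-GESEP, this empties the batch. The truncated mark laws are supported in $[0,R]$ and converge weakly. They therefore converge in quadratic Wasserstein distance, and (a) applies to them.

Each original process can be coupled with its truncation so that the two agree until the first mark larger than $R$. By Lemma 4 and Markov's inequality, such a mark occurs by time $T$ with probability at most $C_T/R$, uniformly in $n$. Glue these two couplings to the coupling from (a), and let $R=R_n\to\infty$ sufficiently slowly. ∎

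## 7. What remains open

When $v(\infty)=\infty$, Theorem 1 gives the order of the distance but not its limiting profile. For random batches, our lower bounds concern epochs observed together with their marks. We do not claim that the term $w_n$ in Theorem 3 is optimal when the marks are hidden.
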